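\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Db}{\bar D}
\newcommand{\K}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Global minimizers of quasi-local energy]{Global minimizing property of critical points\\ of quasi-local energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wang--Yau quasi-local energy of a spacelike sphere is defined for every isometric embedding into the Minkowski space that has a convex projection. The known positivity theorems require in addition that the embedding be admissible, which is a condition on a solution of Jang's equation. We prove that the energy is non-negative without this requirement. As a consequence, the mean curvature condition under which Chen, Wang and Yau showed that a critical point is a local minimum in fact makes it the unique global minimum. No symmetry is assumed, and the critical embedding need not lie in a hyperplane.
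\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a smooth spacelike 2-sphere in a spacetime $\mathcal N$, and suppose that its mean curvature vector $H$ is spacelike. The physical data of $\Sigma$ are the induced metric $\sigma$, the function $|H|>0$, and the one-form $\alpha_H=\langle\nabla^{\mathcal N}e_3,e_4\rangle$. Here $e_3=-H/|H|$, and $e_4$ is the future unit normal orthogonal to $e_3$. We write $\nabla$ and $\Delta$ for the gradient and the Laplacian of $\sigma$.

\begin{definition}
$\mathcal C$ is the set of smooth functions $\tau$ on $\Sigma$ for which $\hat\sigma=\sigma+d\tau\otimes d\tau$ has positive Gauss curvature.
\end{definition}

\begin{notation}
Fix a future unit timelike vector $T_0$ in $\R^{3,1}$ and identify $T_0^\perp$ with $\R^3$. For $\tau\in\mathcal C$, the solution of Weyl's problem embeds $\hat\sigma$ as a strictly convex surface $\widehat\Sigma\subset\R^3$. Its position vector, outward normal, second fundamental form, mean curvature and Gauss curvature are $\widehat X$, $\nu$, $\hat h$, $\widehat H$ and $\widehat K$. The map $\widehat X+\tau T_0$ is an isometric embedding of $\sigma$ into $\R^{3,1}$. Its image is $\Sigma_\tau$, with mean curvature vector $H_\tau$. We put $W=\sqrt{1+|\nabla\tau|^2}$.
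\end{notation}

Up to the factor $1/8\pi$, the quasi-local energy of Wang and Yau \cite{wy1,wy2} is the functional on $\mathcal C$ given by
\begin{equation}\label{energy}
E(\Sigma,\tau)=\int_{\widehat\Sigma}\widehat H\,dv_{\widehat\Sigma}-\int_\Sigma\Big[\min_{\theta\in\R}\big(W|H|\cosh\theta+\theta\Delta\tau\big)-\alpha_H(\nabla\tau)\Big]dv_\Sigma .
\end{equation}
The minimum is attained at $\sinh\theta=-\Delta\tau/(W|H|)$. The Euler--Lagrange equation of $E(\Sigma,\cdot)$ is called the optimal embedding equation. If $H_\tau$ is spacelike, then $\Sigma_\tau$ is itself a physical surface, and $E(\Sigma_\tau,\tau)=0$ by \cite[Section 3]{wy2}.

Wang and Yau call $\tau\in\mathcal C$ admissible if two further conditions hold. Jang's equation with boundary value $\tau$ must be solvable on a spacelike hypersurface bounded by $\Sigma$, and a generalized mean curvature computed from the solution must be positive. Under the dominant energy condition they prove that $E(\Sigma,\tau)\ge0$ for admissible $\tau$, and they define the mass as the infimum over these $\tau$. Admissibility cannot be read off from the data on $\Sigma$, which leads to two questions.
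\begin{enumerate}
\item Is the energy non-negative on all of $\mathcal C$?
\item When does a solution of the optimal embedding equation minimize the energy on all of $\mathcal C$?
\end{enumerate}

Concerning the first question, the solvability condition has been relaxed to allow blow-up at horizons by Alaee--Khuri--Yau \cite{aky}, Zhao--Andersson--Yau \cite{zay} and, most recently, Chow \cite{chow}. To our knowledge, the positivity of the generalized mean curvature has not been removed. It is what allows the extension of Shi and Tam \cite{st} to be started.

Concerning the second, Miao--Tam--Xie \cite{mtx} and Miao--Tam \cite{mt} gave conditions for $\tau=0$ to be a local minimum. Chen, Wang and Yau \cite{cwy} proved that a critical point $\tau_0$ with $|H_{\tau_0}|>|H|$ is a local minimum. When $\tau_0=0$ and $\sigma$ is axially symmetric, they proved that it minimizes among axially symmetric $\tau\in\mathcal C$. Later, Chen and Wang \cite{cw} determined the kernel of the second variation for surfaces in $\R^{3,1}$, and Chen \cite{c} obtained convexity and uniqueness in a restricted class of time functions for surfaces near a horizon.

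We answer the first question affirmatively under the following assumption.

\begin{assumption}\label{as}
$\Sigma$ is the boundary of a compact connected orientable spacelike hypersurface $\Omega$ along which the dominant energy condition holds, and the outward mean curvature $H_\Omega$ of $\Sigma$ in $\Omega$ is positive.
\end{assumption}

Let $A$ be the second fundamental form of $\Omega$. Since $H$ is spacelike, $|H_\Omega|>|\tr_\Sigma A|$, so the last condition only says that $H$ points inward. It holds whenever some $\tau$ is admissible on $\Omega$, as one sees by evaluating the generalized mean curvature at a critical point of $\tau$.

\begin{theorem}\label{thm_pos}
If $\Sigma$ satisfies Assumption \ref{as}, then
\[E(\Sigma,\tau)\ge0\qquad\text{for every }\tau\in\mathcal C.\]
If $E(\Sigma,\tau)=0$, then $H_\tau$ is spacelike, $|H_\tau|=|H|$, $\dv_\sigma\alpha_{H_\tau}=\dv_\sigma\alpha_H$, and $\Omega$ is locally isometric to a hypersurface in $\R^{3,1}$ with second fundamental form $A$.
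\end{theorem}

For admissible $\tau$, a global form of the rigidity statement is proved in \cite{chow}. Applying Theorem \ref{thm_pos} to surfaces in $\R^{3,1}$, we obtain our answer to the second question.

\begin{theorem}\label{thm_global}
Let $\tau_0\in\mathcal C$ be a critical point of $E(\Sigma,\cdot)$. Suppose that $H_{\tau_0}$ is spacelike and $|H_{\tau_0}|\ge|H|>0$. Then
\[E(\Sigma,\tau)\ge E(\Sigma,\tau_0)\qquad\text{for every }\tau\in\mathcal C.\]
If $|H_{\tau_0}|>|H|$, then equality holds exactly when $\tau-\tau_0$ is constant.
\end{theorem}

This contains both the local theorem and the axially symmetric theorem of \cite{cwy}. It does not require Assumption \ref{as}.

\begin{corollary}\label{cor}
{\rm(a)} Up to an additive constant, the optimal embedding equation has at most one solution $\tau\in\mathcal C$ with $H_\tau$ spacelike and $|H_\tau|>|H|$.

{\rm(b)} Suppose that $\sigma$ has positive Gauss curvature, $\dv_\sigma\alpha_H=0$ and $|H_0|\ge|H|$. Then $\min_{\mathcal C}E(\Sigma,\cdot)=\int_\Sigma(|H_0|-|H|)\,dv_\Sigma$. If moreover $\Sigma$ satisfies Assumption \ref{as} with $A=0$, its Wang--Yau mass equals its Brown--York mass.
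\end{corollary}

The proof of Theorem \ref{thm_pos} uses neither Jang's equation nor the positive mass theorem; see \cite{my} for a discussion of proofs that avoid the latter, and for a perturbative one. From \cite{st} we borrow the idea of following the parallel surfaces of $\widehat\Sigma$ to infinity. In place of the parabolic equation of \cite{st}, we follow the critical points of an indefinite functional of spinors on $S^2$.

In Section 2, we derive an inequality for spinors on $\Sigma$ from Assumption \ref{as}. In Section 3, we show that this inequality implies $E\ge0$, given a growth estimate for the functional. That estimate is the main point of the paper and is proved in Section 4. Section 5 completes the proofs of Theorems \ref{thm_pos} and \ref{thm_global}.

\section{A boundary inequality for spinors}

In this section, we rewrite the energy on the round sphere and extract the only information about $\Omega$ that is needed for positivity.

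Let $(S^2,g_0)$ be the unit sphere. Unmarked integrals, the $L^2$ norm $\|\cdot\|$, the divergence $\dv$ and the Laplacian $\Delta_0$ refer to $g_0$. Let $\mathcal L$ be the square root of the canonical bundle. In a local oriented orthonormal frame, a section of $\mathcal L^d$ is a complex function, and
\[D=\nabla_1-i\nabla_2,\qquad \Db=\nabla_1+i\nabla_2\]
map it to sections of $\mathcal L^{d+2}$ and $\mathcal L^{d-2}$. We identify a vector field $Y$ with the section $Y_1-iY_2$ of $\mathcal L^2$. Thus $Du$ is the gradient of a real function $u$, and $\dv Y=\re\Db Y$. We write $x\cdot y=\re(x\bar y)$.

The letters $\psi$ and $\phi$ denote sections of $\mathcal L\otimes\C^n$ and $\mathcal L^{-1}\otimes\C^n$. The Hermitian product $\langle\cdot,\cdot\rangle$ of $\C^n$ is antilinear in its second argument. The Ricci identities are
\begin{equation}\label{ricci}
\Db D\psi=D\Db\psi+\psi,\qquad D\Db\phi=\Db D\phi+\phi .
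\end{equation}
Hence $\|\Db\psi\|^2=\|D\psi\|^2+\|\psi\|^2$ and $\|D\phi\|^2=\|\Db\phi\|^2+\|\phi\|^2$. In particular, $\psi\mapsto\Db\psi$ has a compact inverse on $L^2$. For $n=2$, the Killing spinors provide pointwise orthonormal sections $\psi_0,\phi_0$ with
\begin{equation}\label{killing}
\Db\psi_0=\phi_0,\qquad D\phi_0=-\psi_0,\qquad D\psi_0=0,\qquad\Db\phi_0=0 .
\end{equation}

Identify $\Sigma$ with $S^2$ so that $\sigma=\lambda^2g_0$. Choose $\beta$ with $\Delta\beta=\dv_\sigma\alpha_H$, and put
\begin{equation}\label{data}
p=\tfrac12\lambda|H|e^{\beta},\quad q=\tfrac12\lambda|H|e^{-\beta},\quad t=D\tau,\quad f=\Delta_0\tau,\quad w=\lambda W=\sqrt{\lambda^2+|t|^2}.
\end{equation}
Replacing $\theta$ by $-\theta-\beta$ in \eqref{energy} gives
\begin{equation}\label{ham}
E(\Sigma,\tau)=\int_{\widehat\Sigma}\widehat H\,dv_{\widehat\Sigma}-\mathfrak H,\qquad
\mathfrak H=\int\min_{\theta\in\R}\big[w(pe^\theta+qe^{-\theta})-\theta f\big].
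\end{equation}

The next lemma is a standard application of Witten's method \cite{w,ghhp}. Its time-symmetric case is due to Hijazi and Montiel \cite{hm}, and a related argument appears in \cite{dm}.

\begin{lemma}\label{lem_spin}
Under Assumption \ref{as}, every smooth $\psi$ satisfies
\begin{equation}\label{spin}
\int q|\psi|^2\le\int p^{-1}|\Db\psi|^2 .
\end{equation}
For $n=1$, the sections for which equality holds are in linear bijection with the Weyl spinors of $\mathcal N$, of one chirality, that are parallel along $\Omega$.
\end{lemma}

\begin{proof}
We may take $n=1$. On the rank two spinor bundle of $\Omega$, the spacetime connection is $\widetilde\nabla_j=\nabla^\Omega_j-\frac12A_{jl}\gamma_l$, where $\gamma_l$ are the Pauli matrices. Let $\mathcal W_A=-i\gamma_j\widetilde\nabla_j$. Along $\Sigma$, take the third frame vector to be the outward normal, and split a spinor as $\Psi=(\psi',\phi')$ according to $\gamma_3=\pm1$. Witten's identity and the dominant energy condition give
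\[\int_\Omega\big(|\widetilde\nabla\Psi|^2-|\mathcal W_A\Psi|^2\big)\le-\int_\Sigma\sum_{a=1}^2\langle\gamma_3\gamma_a\widetilde\nabla_a\Psi,\Psi\rangle\,dv_\Sigma .\]
Write $H_\Omega\pm\tr_\Sigma A=|H|e^{\pm\beta'}$. The right side equals
\[\int_\Sigma\Big[2\re\big\langle\Db_\sigma\psi'-\tfrac12(A_{13}+iA_{23})\psi',\phi'\big\rangle-\tfrac12|H|e^{-\beta'}|\psi'|^2-\tfrac12|H|e^{\beta'}|\phi'|^2\Big]dv_\Sigma .\]
The one-form $A_{a3}$ is $d\beta'-\alpha_H$. By the Hodge decomposition, $\frac12(A_{13}+iA_{23})=\Db_\sigma\chi$ for a complex function $\chi$ with $2\re\chi=\beta'-\beta$. Substitute $\psi'=\lambda^{-1/2}e^\chi\psi$ and $\phi'=\lambda^{-1/2}e^{-\bar\chi}\phi$. By the conformal covariance of the Dirac operator,
\begin{equation}\label{witten}
\int_\Omega\big(|\widetilde\nabla\Psi|^2-|\mathcal W_A\Psi|^2\big)\le\int\big[2\re\langle\Db\psi,\phi\rangle-q|\psi|^2-p|\phi|^2\big].
\end{equation}

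Prescribing $\psi$ is an elliptic boundary condition for $\mathcal W_A$, the MIT bag condition (see \cite{bb}). If $\mathcal W_A\Psi=0$ and $\psi=0$, then \eqref{witten} shows that $\Psi$ is parallel and vanishes on $\Sigma$, so $\Psi=0$. The adjoint problem is $\mathcal W_{-A}\Psi=0$, $\phi'=0$, and it has only the zero solution by the same argument for $-A$. Thus $\mathcal W_A\Psi=0$ is uniquely solvable with any given $\psi$. Now \eqref{spin} follows from \eqref{witten} and $2\re\langle\Db\psi,\phi\rangle-p|\phi|^2\le p^{-1}|\Db\psi|^2$.

Equality forces $\widetilde\nabla\Psi=0$. Conversely, for parallel $\Psi$ the equation $\sum_a\gamma_a\widetilde\nabla_a\Psi=0$ on $\Sigma$ reads $\Db\psi=p\phi$, $D\phi=-q\psi$. This gives equality in \eqref{spin}.
\end{proof}

The last system is the Dirac equation of the Weierstrass representation of surfaces in $\R^{3,1}$; compare \cite{b}.

\section{From the spinor inequality to the positivity of energy}

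In this section, we prove the following statement, which involves no filling.

\begin{theorem}\label{thm_intrinsic}
Let $p,q$ be smooth positive functions on $S^2$ satisfying \eqref{spin}. Then for every metric $\sigma=\lambda^2g_0$ and every $\tau\in\mathcal C$, the quantity $\mathfrak H$ in \eqref{ham} is at most $\int_{\widehat\Sigma}\widehat H\,dv_{\widehat\Sigma}$.
\end{theorem}

If we keep $\Sigma_\tau$ and replace $T_0$ by a generic nearby vector, the time function becomes a Morse function, and both sides of the inequality change continuously. So we assume in Sections 3 and 4 that $t\neq0$ almost everywhere.

\subsection{Parallel surfaces}
For $r\ge0$, consider $\widehat X+r\nu+\tau T_0$. Its induced metric $\sigma_r\ge\sigma$ satisfies $\partial_r\sigma_r=2\hat h$, where hats now refer to the parallel surface $\widehat\Sigma_r$. The metrics $(1+r)^{-2}\sigma_r$ form a smooth family in $(1+r)^{-1}\in[0,1]$, and the member at $r=\infty$ is round. By uniformization with parameters \cite{es}, there is a smooth family of conformal parametrizations by $S^2$. Composing with M\"obius transformations, we take it to be the given one at $r=0$ and an isometry at $r=\infty$.

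All quantities are now regarded as $r$-dependent objects on $S^2$. This applies to $\lambda,t,f,w$, while $p$ and $q$ stay fixed. Put
\[m_0=\widehat H\lambda w,\qquad \K=\widehat K\lambda w,\qquad k=\lambda^{-2}(\hat h_{11}+\hat h_{22}),\qquad\mu=\lambda^{-2}(\hat h_{11}-\hat h_{22}-2i\hat h_{12}).\]
The area density of $\widehat\Sigma_r$ is $\lambda w$. Therefore
\begin{equation}\label{basic}
\int\K=4\pi,\qquad\int m_0=\int_{\widehat\Sigma}\widehat H\,dv_{\widehat\Sigma}+8\pi r,\qquad k^2-|\mu|^2=\frac{4w\K}{\lambda^3},\qquad k>|\mu| .
\end{equation}
As $r\to\infty$, each of $\lambda$, $w$ and $m_0/2$ is $r+O(1)$ in $C^1$, while $f=O(1)$ and $\K\to1$. In particular, $m_0/w$ and $1/\K$ are bounded uniformly in $r$. Minkowski's inequality gives $(\int m_0)^2\ge16\pi\int\lambda w\ge4(\int\lambda)^2$, so
\begin{equation}\label{mink}
2\int w\le\int m_0+O(1/r).
\end{equation}

Let $Y$ be the velocity of the parametrizations, so that $\partial_r(\lambda^2g_0)=2\hat h+\mathrm{Lie}_Y(\lambda^2g_0)$ and $\partial_r\tau=Y(\tau)$. The trace-free part and the trace of the first equation are $DY=-\mu$ and $2(\partial_r-Y)\log\lambda=k+\dv Y$. It follows that
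\begin{equation}\label{evol}
\begin{gathered}
\partial_rm_0-\dv(m_0Y)=2\K,\qquad\partial_rf-\dv(fY)=-\dv(\mu\bar t),\\
(\partial_r-Y)\log w=\frac12\dv Y+\frac{k\lambda^2-\mu\cdot t^2}{2w^2}.
\end{gathered}
\end{equation}

We also need the curvature in divergence form. Recall that $W^2\widehat K=K_\sigma+W^{-2}\det\nabla^2\tau$. The vector field $\Delta\tau\nabla\tau-\frac12\nabla|\nabla\tau|^2$ has divergence $2\det\nabla^2\tau-K_\sigma|\nabla\tau|^2$, and its inner product with $\nabla W$ is $W^{-1}|\nabla\tau|^2\det\nabla^2\tau$. Hence
\[W\widehat K=K_\sigma+\dv_\sigma\frac{\Delta\tau\nabla\tau-\frac12\nabla|\nabla\tau|^2}{W(1+W)} .\]
In terms of $g_0$, this says
\begin{equation}\label{curv}
\K=1-\Delta_0\log(w+\lambda)+\dv\frac{ft}{w(w+\lambda)} .
\end{equation}

\subsection{The functional}
Let $\eta,\delta\in(0,1)$, $R\ge2$ and $j\in\mathbb N$ be parameters. For $0\le r\le R$ and $v>0$, put
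\[\epsilon_j=\exp(-e^{j^2}),\qquad\kappa=e^{j(r-R-1)},\qquad \mm(v)=\eta v+\frac{(1-v^2)_+}{\delta},\qquad\gamma(v)=\int_v^1\frac{\mm(x)}x\,dx .\]
For a pair $\Phi=(\psi,\phi)$ with $n=2$, put
\[N=2\sqrt{(|\psi|^2+\epsilon_j)(|\phi|^2+\epsilon_j)},\qquad\theta=\frac12\log\frac{|\phi|^2+\epsilon_j}{|\psi|^2+\epsilon_j},\qquad v=\frac Nw,\qquad m=m_0\,\mm(v).\]
Let $\theta_{\rm av}$ be the mean value of $\theta$, and let $\Xi=(\|\theta-\theta_{\rm av}\|^2+\|\log N\|^2)^{1/2}$. With $B(\Phi)=4\re\int\langle\Db\psi,\phi\rangle$, we define
\begin{equation}\label{functional}
I_r(\Phi)=B(\Phi)+\int\big[m_0\gamma(v)-\theta f\big]+\kappa\,\Xi^2-\frac{R-r}j\sqrt{1+\theta_{\rm av}^2}.
\end{equation}
The essential part is $B-\int\theta f$, with $\gamma$ as a penalty for violating $N\ge w$. The last two terms have small coefficients, but their $r$-derivatives will provide compactness.

The $L^2$ gradient of $I_r$ is $4(-D\phi-\tilde q\psi,\ \Db\psi-\tilde p\phi)$, where
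\[\tilde p=\frac{\tilde m+\tilde f}{4(|\phi|^2+\epsilon_j)},\quad\tilde q=\frac{\tilde m-\tilde f}{4(|\psi|^2+\epsilon_j)},\quad\tilde m=m-2\kappa\log N,\quad\tilde f=f-2\kappa(\theta-\theta_{\rm av})+\varsigma,\]
and $\varsigma=\frac{R-r}{4\pi j}\theta_{\rm av}(1+\theta_{\rm av}^2)^{-1/2}$. A critical point is a $W^{1,2}$ solution of
\begin{equation}\label{EL}
\Db\psi=\tilde p\phi,\qquad D\phi=-\tilde q\psi .
\end{equation}
The real functions $\tilde p,\tilde q$ may change sign. If $\eta m_0/w\le\frac12$, then, since the logarithmic terms are sublinear,
\begin{equation}\label{growth}
\|(\tilde q\psi,\tilde p\phi)\|\le\tfrac12\|\Phi\|+C
\end{equation}
for all $\Phi$, with $C$ depending on the parameters. The right sides of \eqref{EL} are locally Lipschitz with linear growth. So critical points lie in $W^{2,d}$ for all $d<\infty$.

\begin{proposition}\label{prop}
There is $\eta_0>0$, depending only on $\sigma$ and $\tau$, with the following property. For every $R$ there is $C_R>0$ such that, if $\eta\le\eta_0$, $\delta\in(0,1)$ and $j\ge j_0(\eta,R,\delta)$, then
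\[(\partial_rI_r)(\Phi)\ge8\pi-C_R\delta\]
for all $r\in[0,R]$ and all critical points $\Phi$ of $I_r$.
\end{proposition}

The proof is given in Section 4.

\subsection{Proof of Theorem \ref{thm_intrinsic}}
We use a linking argument of the kind familiar for strongly indefinite functionals \cite{br}. Multiplying $p$ and $q$ by a constant slightly less than one, we may assume that the operator $q^{1/2}\Db^{-1}p^{1/2}$ has norm less than one. Fix $\eta\le\eta_0$ such that, for all $r\ge0$,
\begin{equation}\label{eta}
\eta m_0/w\le\min\{\tfrac12,\sqrt{pq}\}.
\end{equation}
We then take $R$ large, $\delta$ small and $j$ large, in this order.

\medskip\noindent{\it Step 1. Two sets that intersect.}
Let $F=F'\oplus F''$ be the space of pairs
\[\psi=u_1\psi_0+(Du_2)\phi_0\in F',\qquad\phi=u_3\phi_0+(\Db u_4)\psi_0\in F'',\]
where the $u_i$ are complex polynomials on $S^2$ of degree at most $l$. These spaces increase to a dense subspace of $L^2$, and $l$ will be chosen last. By \eqref{killing}, $\Db:F'\to F''$ and $D:F''\to F'$ are isomorphisms, and
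\begin{equation}\label{form}
\int\langle\Db\psi,\phi\rangle=\int\big[u_1\bar u_3+\Db u_1\,\overline{\Db u_4}-Du_2\,\overline{Du_3}\big].
\end{equation}

Let $\Pi$ be the orthogonal projection onto $F''$, and let
\[F^+=\{(\Db^{-1}\Pi(p\phi),\phi):\phi\in F''\}.\]
Since $\Db^{-1}$ is compact, $q^{1/2}\Db^{-1}\Pi p^{1/2}$ has norm at most one for large $l$. Thus
\begin{equation}\label{positive}
B(\Phi)=4\int p|\phi|^2\ge2\int\big(p|\phi|^2+q|\psi|^2\big)\qquad\text{on }F^+ .
\end{equation}
By \eqref{eta}, $m_0\gamma(v)\ge-\sqrt{pq}\,N$. So $I_r(\Phi)\to\infty$ as $\Phi\to\infty$ in $F^+$, uniformly in $r\in[0,R]$.

At $r=R$, choose a positive polynomial $u$ with $w\le2u^2\le w+1/R$ and $|D\log u|\le C/R$. Put
\[\Phi_1=(u\psi_0,0),\qquad\Phi_2=(0,u\phi_0),\qquad F^0=\{u_1=u_3=0\}\subset F,\]
\[\mathcal M=\{\xi\Phi_1+\xi^{-1}\Phi_2:\xi\in\C\setminus\{0\}\}+F^0 .\]
This is a closed complex submanifold of $F$, and $\dim\mathcal M=\dim F^0+1=\dim F/F^+$.

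By \eqref{form}, $|B(\Phi)|\le CR^{-1}\|\Phi\|^2$ on $\C\Phi_1+F^0$ and on $\C\Phi_2+F^0$. For large $R$, \eqref{positive} shows that these spaces meet $F^+$ only at zero. So $F^+\oplus F^0$ is the kernel of a complex linear form that takes nonzero values $a_1,a_2$ at $\Phi_1,\Phi_2$. The points of $\mathcal M\cap F^+$ correspond to the two simple roots of $\xi a_1+\xi^{-1}a_2=0$. Hence the holomorphic projection $\mathcal M\to F/F^+$ has degree two over the origin.

\medskip\noindent{\it Step 2. Deformation.}
Let $\Lambda=8\pi-2C_R\delta>0$. For large $l$, we have $\partial_rI_r>\Lambda$ at all critical points of $I_r|_F$, for all $r\in[0,R]$. Indeed, by \eqref{ricci} and \eqref{growth}, these points are bounded in $W^{1,2}$ independently of $l$. A sequence of counterexamples with $l\to\infty$ would therefore subconverge in $L^2$ to a solution of \eqref{EL}. As $\partial_rI_r$ is continuous on $[0,R]\times L^2$, this would contradict Proposition \ref{prop}.

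Let $I_r'$ be the gradient of $I_r|_F$. By \eqref{growth}, $\|I_r'(\Phi)\|\ge2\|\Phi\|-C$, while $|\partial_rI_r(\Phi)|\le C(1+\|\Phi\|^2)$. Since $F$ is finite dimensional, there is a constant $M$ with
\[\partial_rI_r+M\|I_r'\|^2\ge\Lambda\qquad\text{on }[0,R]\times F.\]
The field $MI_r'$ is locally Lipschitz with linear growth. So the solutions of $d\Phi/dr=MI_r'(\Phi)$ exist on $[0,R]$, and they satisfy $\frac d{dr}I_r(\Phi(r))\ge\Lambda$.

Consider the solutions with $\Phi(R)\in\mathcal M$, and the homotopy of maps $\mathcal M\to F/F^+$ that send $\Phi(R)$ to the class of $\Phi(r)$. Step 3 will show that $\sup_{\mathcal M}I_R<\infty$. If $\Phi(r)\in F^+$, then $I_r(\Phi(r))\le\sup_{\mathcal M}I_R$. This bounds $\Phi(r)$, and hence $\Phi(R)$. The zero set of the homotopy is thus compact, and the degree is still two at $r=0$. So some solution joins $F^+$ to $\mathcal M$, and
\begin{equation}\label{link}
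\inf_{F^+}I_0+(8\pi-2C_R\delta)R\le\sup_{\mathcal M}I_R .
\end{equation}

\medskip\noindent{\it Step 3. The upper bound at $r=R$.}
In this step, $C$ is independent of $R,\delta,j,l$. A point of $\mathcal M$ can be written as
\[\psi=\xi\big(u\psi_0+(Du_2)\phi_0\big),\qquad\phi=\xi^{-1}\big(u\phi_0+(\Db u_4)\psi_0\big).\]
Then $N^2\ge w^2+4u^2(|Du_2|^2+|\Db u_4|^2)$. In particular $v\ge1$, and $\gamma(v)=-\eta(v-1)$. By \eqref{form},
\[B(\Phi)\le\int\big[4u^2+4|Du|(|Du_2|+|\Db u_4|)\big]\le\int\big[2w+C\sqrt{v^2-1}\big]+\frac CR .\]

Let $\theta_*$ be the value of $\theta$ for the same $\xi$ and $u_2=u_4=0$. Then $|D\theta_*|\le|D\log u|\le C/R$. Restoring $u_2$ and $u_4$ increases both $|\psi|$ and $|\phi|$, so $|\theta-\theta_*|\le\log v$. Since $\int f=0$, it follows that
\[\Big|\int\theta f\Big|\le\frac CR+C\int(v-1),\qquad\Xi^2\le C(\log R)^2+C\int(v-1).\]
For large $R$ we have $m_0\ge R$, and $C\sqrt{v^2-1}-\eta R(v-1)\le C'/R$ for all $v\ge1$. Together with \eqref{basic} and \eqref{mink}, this gives
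\begin{equation}\label{upper}
\sup_{\mathcal M}I_R\le\int_{\widehat\Sigma}\widehat H\,dv_{\widehat\Sigma}+8\pi R+\frac CR+Ce^{-j}(\log R)^2 .
\end{equation}

\medskip\noindent{\it Step 4. The lower bound at $r=0$.}
Write $G(\theta)=w(pe^\theta+qe^{-\theta})$. We have $Ne^{\theta}=2(|\phi|^2+\epsilon_j)$ and $Ne^{-\theta}=2(|\psi|^2+\epsilon_j)$. So \eqref{positive} gives, on $F^+$,
\[I_0(\Phi)\ge\int\Big[vG(\theta)+m_0\gamma(v)-\theta f-\frac Rj(1+|\theta|)\Big]-C\epsilon_j .\]
Let $0<\varepsilon<1$ and $j\ge R$. Where $v\ge1-\varepsilon$, \eqref{eta} implies $vG+m_0\gamma(v)\ge(1-\varepsilon)G$. Where $v\le1-\varepsilon$, we have $\gamma(v)\ge c_\varepsilon\delta^{-1}(1+|\log v|)$ with $c_\varepsilon>0$, and the other terms add up to at least $-C(1+|\log v|)$. There the integrand exceeds $G(0)$ once $\delta\le\delta(\varepsilon)$. For such $\delta$,
\[\inf_{F^+}I_0\ge\int\min_{\theta\in\R}\Big[(1-\varepsilon)G(\theta)-\theta f-\frac Rj(1+|\theta|)\Big]-C\epsilon_j .\]
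Combine this with \eqref{link} and \eqref{upper}. Letting $j\to\infty$, $\delta\to0$, $\varepsilon\to0$ and $R\to\infty$, in this order, proves Theorem \ref{thm_intrinsic}.\qed

\section{Growth of the functional at critical points}

The proof of Proposition \ref{prop} rests on two lemmas. The first is a Bochner identity that plays the role of the Gauss equation.

Let $\psi,\phi$ be nowhere vanishing sections of class $W^{2,d}$, $d>2$, with any $n$. For the purposes of the lemma, put
\[N=2|\psi||\phi|,\quad\theta=\log\frac{|\phi|}{|\psi|},\quad a=\frac\psi{|\psi|},\quad b=\frac\phi{|\phi|},\quad c=\langle a,b\rangle,\quad s=1-|c|^2,\]
\[t'=2\langle\psi,\phi\rangle=Nc,\qquad Q=2\langle D\psi,\phi\rangle-2\langle\psi,\Db\phi\rangle .\]
Let $\perp$ denote the component orthogonal to $a$ for derivatives of $\psi$, and orthogonal to $b$ for derivatives of $\phi$. Put
\[U=2|\phi|\Db\psi,\qquad V=2|\psi|D\phi,\qquad P=2|\phi|(D\psi)^\perp,\qquad P'=2|\psi|(\Db\phi)^\perp,\]
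\[x_\pm=\langle a,U\rangle\pm\langle V,b\rangle,\qquad Z_\pm=\langle P,b\rangle\pm\langle a,P'\rangle .\]

\begin{lemma}\label{lem_bochner}
We have
\begin{equation}\label{first}
Z_+=Dt'-2cDN+cx_+,\qquad Q=Z_--2t'D\theta-cx_- .
\end{equation}
For every smooth real function $\varphi$,
\begin{equation}\label{bochner}
\int(DN-x_+)\cdot(ND\varphi+2\varphi DN)+\varphi\Big[N^2+\frac{|P|^2+|P'|^2}2\Big]=\int\varphi\,\frac{|U^\perp|^2+|V^\perp|^2}2 .
\end{equation}
For all sections $\zeta,\zeta'$ of $\mathcal L^4$,
\begin{equation}\label{cs}
\tfrac12(|P|^2+|P'|^2)\ge\tfrac12\zeta\cdot Z_++\tfrac12\zeta'\cdot Z_--\tfrac s4(|\zeta|^2+|\zeta'|^2).
\end{equation}
\end{lemma}

\begin{proof}
Split $D\psi$ along $a$ and $\Db\phi$ along $b$. Since $2|\psi|^2=Ne^{-\theta}$ and $2|\phi|^2=Ne^\theta$, we get
\begin{align*}
2\langle D\psi,\phi\rangle&=\langle P,b\rangle+c\,(DN-ND\theta-\langle a,U\rangle),\\
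2\langle\psi,\Db\phi\rangle&=\langle a,P'\rangle+c\,(DN+ND\theta-\langle V,b\rangle).
\end{align*}
The sum and the difference give \eqref{first}.

Let $y=\langle D\psi,\psi\rangle/|\psi|^2$ and $z=\langle\Db\psi,\psi\rangle/|\psi|^2$. Then $D\log|\psi|^2=y+\bar z$, and \eqref{ricci} gives $\Db y-Dz=1+N^{-2}(|P|^2-|U^\perp|^2)$. Hence
\[\Delta_0\log|\psi|^2=1+N^{-2}(|P|^2-|U^\perp|^2)+2\dv\big(\langle a,U\rangle/N\big).\]
The same holds for $\phi$, with $P'$, $V^\perp$ and $\langle V,b\rangle$. Average the two equations, multiply by $\varphi N^2$ and integrate by parts. This is \eqref{bochner}.

Finally, $|\langle P,b\rangle|^2\le s|P|^2$ and $|\langle a,P'\rangle|^2\le s|P'|^2$, which imply \eqref{cs}.
\end{proof}

The second lemma relates \eqref{bochner} to the curvature \eqref{curv}. For a function $N\ge|t|$ in $W^{1,2}$, put
\[c=t/N,\qquad s=1-|c|^2,\qquad\rho=\sqrt{N^2-|t|^2},\qquad S=Dt-2cDN+fc^2,\]
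\[J(N,\varphi,\zeta)=\int(DN-fc)\cdot(ND\varphi+2\varphi DN)+\varphi\Big[N^2+\frac12\zeta\cdot S-\frac s4(|\zeta|^2+f^2)\Big].\]

\begin{lemma}\label{lem_div}
If $N,\chi\in W^{1,2}\cap L^\infty$ and $\rho$ is bounded away from zero, then
\[J\Big(N,\frac\chi{N\rho},\frac Ss\Big)=\int\chi+D\chi\cdot\Big(D\log(N+\rho)-\frac{ft}{N(N+\rho)}\Big).\]
In particular, if $\zeta_0$ is the value of $S/s$ for $N=w$, then $J(w,\varphi,\zeta_0)=\int\varphi\,w\lambda\K$.
\end{lemma}

\begin{proof}
Let $\mathcal V=ft-\frac12D|t|^2=\frac12(ft-\bar tDt)$, so that $\dv\mathcal V=\frac12(f^2-|Dt|^2)-|t|^2$. For $\varphi=\chi/(N\rho)$, we have $ND\varphi+2\varphi DN=\rho^{-1}D\chi+\chi N^{-1}D(N/\rho)$. From $\rho D\rho=NDN-\frac12D|t|^2$ we get
\[\frac{DN-fc}\rho=D\log(N+\rho)-\frac{ft}{N(N+\rho)}-\frac{\mathcal V}{\rho(N+\rho)} .\]
Integrate the term containing $\mathcal V$ by parts. The coefficient of $\chi$ is then the sum of the three expressions below. We evaluate them at a point, in a frame for which $c$ is real there, and write $\Gamma=S+sf=Dt+f-2cDN$:
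\begin{align*}
\dv\frac{\mathcal V}{\rho(N+\rho)}&=1-\frac N\rho+\frac N{4\rho^3}\,\Gamma\cdot(f-Dt),\\
\frac1N(DN-fc)\cdot D\frac N\rho&=\frac N{4\rho^3}\,\Gamma\cdot(2cDN-2fc^2),\\
\frac1{N\rho}\Big(N^2+\frac{|S|^2}{4s}-\frac{sf^2}4\Big)&=\frac N\rho+\frac N{4\rho^3}\,\Gamma\cdot(S-sf).
\end{align*}
The three factors paired with $\Gamma$ add up to zero, so the sum is $1$. For $N=w$ we have $\rho=\lambda$, and the last assertion follows from \eqref{curv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix $\eta,R,\delta$. Consider a sequence $j\to\infty$, with $r_j\to r$ and critical points $\Phi_j$ of $I_{r_j}$ at which $\partial_rI\le8\pi$. It suffices to prove that, along a subsequence,
\[\liminf\partial_rI\ge8\pi-C\delta,\]
where $C$ depends only on $R,\sigma,\tau$. In Steps 1--4 the constants may also depend on $\eta$ and $\delta$, but not on $j$. We usually omit the index $j$.

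\medskip\noindent{\it Step 1. A priori estimates.}
We apply Lemma \ref{lem_bochner} to the $\C^6$-valued sections
\[\tilde\psi=(\psi,\sqrt{\epsilon_j}\,\psi_0,0),\qquad\tilde\phi=(\phi,0,\sqrt{\epsilon_j}\,\phi_0).\]
Their $N$ and $\theta$ are those of Section 3.2, and their $t'$ and $Q$ are those of $(\psi,\phi)$. Let
\[\chi_j=\epsilon_j\big(|\tilde\psi|^{-2}+|\tilde\phi|^{-2}\big)\le2,\qquad\mathcal E=\big\|(|\tilde m|+|\tilde f|)\sqrt{\chi_j}\big\|+\epsilon_j .\]
By \eqref{ricci} and \eqref{EL}, $\sqrt{\epsilon_j}\|\phi\|\le\sqrt{\epsilon_j}\|\tilde q\psi\|\le\mathcal E$, and likewise $\sqrt{\epsilon_j}\|\psi\|\le\mathcal E$. Also $\Db t'=2\tilde p|\phi|^2-2\tilde q|\psi|^2$. Put $m'=2\tilde p|\phi|^2+2\tilde q|\psi|^2$. Then \eqref{killing} and \eqref{EL} give, with an absolute constant,
\begin{equation}\label{resid}
\Big\|U-\frac{\tilde m+\tilde f}2b\Big\|+\Big\|V+\frac{\tilde m-\tilde f}2a\Big\|+\|\Db t'-\tilde f\|+\|m'-\tilde m\|\le C\mathcal E .
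\end{equation}

By \eqref{bochner} with $\varphi=1$, again with absolute constants,
\[\|N\|_{W^{1,2}}+\|P\|+\|P'\|\le C(\|U\|+\|V\|)\le C(1+\|\tilde m\|+\|\tilde f\|).\]
We have $m\le\eta(m_0/w)N+m_0/\delta$. Choose $\eta_0$ so small that, for all $r\ge0$, the term containing $N$ can be absorbed on the left, and so that $\eta_0m_0/w\le\min\{\frac12,\sqrt{\K}\}$. Then
\begin{equation}\label{apriori}
\|N\|_{W^{1,2}}+\|P\|+\|P'\|\le C(1+\kappa\Xi).
\end{equation}

Next, we use the upper bound on
\begin{equation}\label{rate0}
\partial_rI=\int\big[\gamma(v)\,\partial_rm_0+m\,\partial_r\log w-\theta\,\partial_rf\big]+j\kappa\Xi^2+\frac1j\sqrt{1+\theta_{\rm av}^2},
\end{equation}
much as in Struwe's monotonicity method \cite{s}. By \eqref{apriori} and $\int\partial_rf=0$, the integral is at least $-C(1+\Xi)$. So $j\kappa\Xi^2+|\theta_{\rm av}|/j\le C(1+\Xi)$, which implies
\[\kappa\Xi\le C/j,\qquad\Xi+|\theta_{\rm av}|\le Ce^{j(R+1)} .\]
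Thus $\log|\tilde\psi|^2$ and $\log|\tilde\phi|^2$ have $L^2$ norm at most $Ce^{j(R+1)}$. Where both exceed $\frac12\log\epsilon_j=-\frac12e^{j^2}$, we have $\chi_j\le2\sqrt{\epsilon_j}$. Chebyshev's inequality therefore gives $\int\chi_j\le e^{-j^2}$ for large $j$.

By \eqref{apriori}, $m$ is bounded in $L^4$. H\"older's inequality now gives $\mathcal E\le C\kappa(1+\Xi)$. Since $\int\Db t'=0$ and $\int\tilde f=4\pi\varsigma$, \eqref{resid} bounds $|\varsigma|$ by $C\mathcal E$. Moreover $\Db t=f$, and $\Db$ is elliptic and injective on $\mathcal L^2$. We conclude that
\begin{equation}\label{small}
\Big\|U-\frac{m+f}2b\Big\|+\Big\|V+\frac{m-f}2a\Big\|+\|t'-t\|_{W^{1,2}}+\|m'-m\|+|\varsigma|\le C\kappa(1+\Xi)\to0 .
\end{equation}
In particular, $x_+-fc\to0$ and $x_--mc\to0$ in $L^2$.

\medskip\noindent{\it Step 2. A formula for $\partial_rI$.}
From \eqref{ricci} and \eqref{EL},
\[\Db Q=Dm'-4\tilde pD|\phi|^2-4\tilde qD|\psi|^2=Dm'-2\tilde mD\log N-2\tilde fD\theta .\]
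Equivalently,
\[\tfrac12\Db Q=\tfrac12Dm'+m_0D[\gamma(v)]-mD\log w-(f+\varsigma)D\theta+\kappa D\big[(\log N)^2+(\theta-\theta_{\rm av})^2\big].\]
Pair this with $Y$ and integrate by parts, using $\int Y\cdot\Db Q=\int\mu\cdot Q$. By \eqref{evol} and \eqref{small}, the integral in \eqref{rate0} equals
\[\int\Big[2\K\gamma(v)+\frac{m-m'}2\dv Y+\frac{m(k\lambda^2-\mu\cdot t^2)}{2w^2}-\mu\cdot(tD\theta)-\frac12\mu\cdot Q\Big]+O\big(\kappa(1+\Xi^2)\big).\]
Substitute \eqref{first} for $Q$. The terms containing $D\theta$ combine to $\int\mu\cdot((t'-t)D\theta)$. After an integration by parts, this is at most $C\Xi\|t'-t\|_{W^{1,2}}\le C\kappa(1+\Xi^2)$ in absolute value. For large $j$, the term $j\kappa\Xi^2$ in \eqref{rate0} absorbs $C\kappa\Xi^2$. Hence
\begin{equation}\label{rate1}
\partial_rI\ge\int\Big[2\K\gamma(v)+\frac{m(k\lambda^2-\mu\cdot t^2)}{2w^2}+\frac m2\,\mu\cdot c^2-\frac12\mu\cdot Z_-\Big]-o(1).
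\end{equation}

\medskip\noindent{\it Step 3. Passage to the limit.}
Along a subsequence, $N_j$ converges weakly in $W^{1,2}$, strongly in every $L^d$ with $d<\infty$, and almost everywhere. Also $Z_-$ converges weakly in $L^2$. From now on, $N$ and $Z$ denote the limits, and $v,m,c,s,\rho,S$ are computed from $N$ at the limiting value of $r$.

Since $N_j\ge|t'_j|$, we have $N\ge|t|>0$ almost everywhere. So we may assume that $c_j\to c=t/N$ boundedly and almost everywhere. By \eqref{first}, $Z_+\to S$ weakly in $L^2$. By Fatou's lemma applied to $\gamma(v_j)+\eta v_j\ge0$, inequality \eqref{rate1} gives
\begin{equation}\label{rate2}
\liminf\partial_rI\ge\int\Big[2\K\gamma(v)+\frac{mks}2+\frac m2\Big(\frac1{N^2}-\frac1{w^2}\Big)\big(k|t|^2+\mu\cdot t^2\big)-\frac12\mu\cdot Z\Big].
\end{equation}

By \eqref{small}, $|U^\perp|^2+|V^\perp|^2\to\frac s2(m^2+f^2)$ in $L^1$. Insert \eqref{cs} into \eqref{bochner} and use the weak lower semicontinuity of $\int\varphi|DN|^2$. For smooth $\varphi\ge0$ and square integrable $\zeta,\zeta'$, we obtain
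\begin{equation}\label{gauss}
J(N,\varphi,\zeta)+\int\varphi\Big[\frac12\zeta'\cdot Z-\frac s4(|\zeta'|^2+m^2)\Big]\le0 .
\end{equation}
With $\zeta=\zeta'=0$, this implies $\Delta_0N^2\ge-C(1+N^2)$ in the sense of distributions. The right side is in $L^2$, so $N$ is bounded. By approximation, \eqref{gauss} therefore holds for all non-negative $\varphi\in W^{1,2}\cap L^\infty$.

\medskip\noindent{\it Step 4. We have $N\le w$.}
Let $N_*=\max\{N,w\}$, with corresponding $\rho_*\ge\lambda$, $S_*$ and $s_*$. For $\varepsilon>0$, put
\[\ell=\log\frac{N_*+\rho_*}{w+\lambda},\qquad\chi=\min\{1,\ell/\varepsilon\}.\]
In \eqref{gauss}, take $\varphi=\chi/(N_*\rho_*)$, $\zeta=S_*/s_*$ and $\zeta'=0$. Both $\varphi$ and $D\varphi$ vanish almost everywhere on $\{N\le w\}$, so $N$ may be replaced by $N_*$. On $\{N>w\}$ we have $m/N=\eta m_0/w\le\sqrt\K$. Thus $J\le\frac14\int\chi\K$.

On the other hand, $2N_*(N_*+\rho_*)=(w+\lambda)^2e^{2\ell}+|t|^2$. So Lemma \ref{lem_div} and \eqref{curv} give
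\[J\ge\int\chi\K+\frac1\varepsilon\int_{\{0<\ell<\varepsilon\}}\big(|D\ell|^2-C\varepsilon|D\ell|\big)\ge\int\chi\K-C\varepsilon .\]
Letting $\varepsilon\to0$, we find $\int_{\{N>w\}}\K=0$. Since $\K>0$, we have $v\le1$ almost everywhere.

\medskip\noindent{\it Step 5. Conclusion.}
In this step, all constants depend only on $R,\sigma,\tau$. By Step 4 and $k>|\mu|$, the third term in \eqref{rate2} is non-negative. The function $\mm$ is Lipschitz and positive on $[0,1]$. So we may take $\varphi=k/m$, $\zeta=\zeta_0$ and $\zeta'=\mu/\varphi$ in \eqref{gauss}. This eliminates $Z$ from \eqref{rate2}, and with \eqref{basic} it gives
\begin{equation}\label{rate3}
\liminf\partial_rI\ge\int\Big[2\K\gamma(v)+\frac{s\,w\K}{\varphi\lambda^3}\Big]+J(N,\varphi,\zeta_0).
\end{equation}

We compare the last term with $J(w,v^2\varphi,\zeta_0)=\int v^2\varphi\,w\lambda\K$. Let $S_0,s_0$ be the values of $S,s$ for $N=w$. The difference $J(N,\varphi,\zeta_0)-J(w,v^2\varphi,\zeta_0)$ is the integral of
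\begin{equation}\label{diff}
\big(wDv-(1-v^2)fc\big)\cdot(ND\varphi+2\varphi DN)+\varphi\Big[\frac12\zeta_0\cdot(S-v^2S_0)-\frac{s-v^2s_0}4(|\zeta_0|^2+f^2)\Big].
\end{equation}
Since $t/w=vc$ and $|c|\le1$, we have $|S-v^2S_0|\le C(|Dv|+1-v^2)$ and $|s-v^2s_0|\le C(1-v^2)$. With the smooth positive function $\omega=w^2k/m_0$, the definition of $\mm$ gives
\[ND\varphi+2\varphi DN=\frac\omega w\,\frac{\eta v+2/\delta}{\mm(v)^2}\,Dv+\frac{v}{w\,\mm(v)}\,D\omega,\qquad1-v^2\le\delta\,\mm(v).\]
Therefore, with $g=|Dv|/\mm(v)$, the expression \eqref{diff} is at least
\[2\omega\delta^{-1}g^2-Cg-C\delta\ge-C\delta .\]

Insert this into \eqref{rate3}. Since $sv^2w^2=\rho^2$, the inequality between the arithmetic and geometric means gives
\[\liminf\partial_rI\ge\int\K\Big[2\gamma(v)+\frac{sw}{\varphi\lambda^3}+v^2\varphi\,w\lambda\Big]-C\delta\ge\int2\K\Big[\gamma(v)+\frac\rho\lambda\Big]-C\delta .\]
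Finally, $\rho/\lambda\ge\rho^2/\lambda^2=1-(1-v^2)w^2/\lambda^2$ and $\gamma(v)\ge(1-v)^2/(2\delta)$. Hence $\gamma(v)+\rho/\lambda\ge1-C\delta$. As $\int\K=4\pi$, the proposition follows.
\end{proof}

\section{The global minimum and the case of equality}

The inequality in Theorem \ref{thm_pos} follows from \eqref{ham}, Lemma \ref{lem_spin} and Theorem \ref{thm_intrinsic}. In this section, we prove the remaining assertions.

Let $\breve e_4$ be the future unit normal of $\Sigma_\tau$ orthogonal to $\nu$. Since $H_\tau=\Delta(\widehat X+\tau T_0)$ and $k=\tr_\sigma\hat h$,
\begin{equation}\label{Htau}
H_\tau=-k\nu+W^{-1}(\Delta\tau)\,\breve e_4 .
\end{equation}
The following lemma, proved in the appendix, allows us to apply the inequality to $\Sigma_\tau$.

\begin{lemma}\label{lem_fill}
If $\tau\in\mathcal C$ and $H_\tau$ is spacelike, then $\Sigma_\tau\subset\R^{3,1}$ satisfies Assumption \ref{as}.
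\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_global}]
By Lemma \ref{lem_fill} and the inequality in Theorem \ref{thm_pos},
\begin{equation}\label{flat}
E(\Sigma_{\tau_0},\tau)\ge0=E(\Sigma_{\tau_0},\tau_0)\qquad\text{for all }\tau\in\mathcal C .
\end{equation}
What remains is the comparison argument of \cite[Theorem 1]{cwy}, which we give in the convex form observed in \cite{c}. By \eqref{energy}, the difference $\mathcal A(\tau)=E(\Sigma,\tau)-E(\Sigma_{\tau_0},\tau)$ equals
\begin{equation}\label{A}
\int_\Sigma\Big[\int_{|H|}^{|H_{\tau_0}|}\sqrt{1+|\nabla\tau|^2+x^{-2}(\Delta\tau)^2}\,dx+(\alpha_H-\alpha_{H_{\tau_0}})(\nabla\tau)\Big]dv_\Sigma .
\end{equation}
This expression is convex on $C^\infty(\Sigma)$. It is strictly convex modulo constants if $|H_{\tau_0}|>|H|$. By hypothesis and \eqref{flat}, $\tau_0$ is a critical point of $\mathcal A$, and hence a minimum. Thus
\[E(\Sigma,\tau)\ge\mathcal A(\tau)\ge\mathcal A(\tau_0)=E(\Sigma,\tau_0).\]
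In the strictly convex case, equality forces $\tau-\tau_0$ to be constant. Conversely, adding a constant does not change the energy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Two solutions as in (a) are both global minima, so they differ by a constant. In (b), $\tau=0$ is a critical point because $\dv_\sigma\alpha_H=0$, and Theorem \ref{thm_global} applies. If $A=0$, the zero function solves Jang's equation and the generalized mean curvature is $H_\Omega>0$. So the minimizer $\tau=0$ is admissible.
\end{proof}

\begin{proof}[Proof of the case of equality in Theorem \ref{thm_pos}]
Suppose $E(\Sigma,\tau)=0$. Keep $p,q,\tau$ fixed and replace $\sigma$ by $e^{2xu}\sigma$, where $u$ is a smooth function and $x$ is small. By Theorem \ref{thm_intrinsic}, $\int\widehat H\,dv_{\widehat\Sigma}-\mathfrak H$ has a minimum at $x=0$. The variation of the total mean curvature under a variation $\dot{\hat\sigma}$ of the metric is
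\[\frac12\int_{\widehat\Sigma}(\widehat H\hat\sigma^{ab}-\hat\sigma^{ac}\hat\sigma^{bd}\hat h_{cd})\,\dot{\hat\sigma}_{ab}\,dv_{\widehat\Sigma};\]
see \cite[Section 6]{wy2}. For $\dot{\hat\sigma}=2u\sigma$, this is $\int_\Sigma uW^{-1}k\,dv_\Sigma$. The variation of $\mathfrak H$ is $\int_\Sigma uW^{-2}\sqrt{W^2|H|^2+(\Delta\tau)^2}\,dv_\Sigma$. Since $u$ is arbitrary, $k^2=|H|^2+W^{-2}(\Delta\tau)^2$. By \eqref{Htau}, $H_\tau$ is spacelike and $|H_\tau|=|H|$.

Now $\tau$ minimizes both $E(\Sigma,\cdot)$ and $E(\Sigma_\tau,\cdot)$. Their difference is linear by \eqref{A}, so it vanishes. That is, $\dv_\sigma\alpha_H=\dv_\sigma\alpha_{H_\tau}$, and the two surfaces have the same $p$ and $q$.

Lemma \ref{lem_spin}, applied to the filling of $\Sigma_\tau$ in $\R^{3,1}$, gives two independent sections with equality in \eqref{spin}. Applied to $\Omega$, it then gives two independent parallel Weyl spinors. So $\widetilde\nabla$ is flat, which means that the metric of $\Omega$ and the tensor $A$ satisfy the Gauss and Codazzi equations of $\R^{3,1}$. The fundamental theorem for hypersurfaces completes the proof.
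\end{proof}

\appendix
\section{Proof of Lemma \ref{lem_fill}}

Regard $\tau$ as a function on $\widehat\Sigma\subset\R^3$. Its gradient there has norm less than one. We claim that $\tau(x)-\tau(y)<|x-y|$ for distinct $x,y\in\widehat\Sigma$.

Otherwise, $\tau(x)-\tau(y)-|x-y|$ attains its maximum at some pair with $x\ne y$. Put $\omega=(x-y)/|x-y|$ and $\ell=\tau-\omega\cdot\widehat X$. Then $d\ell=0$ at $x$ and at $y$. By strict convexity, $\omega\cdot\nu(x)>0>\omega\cdot\nu(y)$.

For small $z\in\omega^\perp$, the line through $x+z$ in the direction $\omega$ meets $\widehat\Sigma$ at points $x(z)$ and $y(z)$ near $x$ and $y$. The function $\ell(x(z))-\ell(y(z))$ has a maximum at $z=0$. In both of these charts, $\sigma=|dz|^2$ at $z=0$, because $d\ell=0$ there. Hence
\[\Delta\ell(x)\le\Delta\ell(y).\]
At both points, $T_0+\omega$ is a future null normal of $\Sigma_\tau$, so it equals $(\omega\cdot\nu)\nu+|\omega\cdot\nu|\breve e_4$. By \eqref{Htau},
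\[\Delta\ell=-\langle H_\tau,T_0+\omega\rangle=k\,(\omega\cdot\nu)+W^{-1}(\Delta\tau)\,|\omega\cdot\nu| .\]
Since $H_\tau$ is spacelike, $k>W^{-1}|\Delta\tau|$. Thus $\Delta\ell(x)>0>\Delta\ell(y)$. This contradiction proves the claim.

By compactness and the gradient bound, $\tau$ has Euclidean Lipschitz constant less than one. Extend it to $\R^3$ with the same constant. Compose the extension with a map of $\R^3$ that collapses a thin collar of $\widehat\Sigma$ onto $\widehat\Sigma$ along the normals and has Lipschitz constant close to one. The result is smooth near $\widehat\Sigma$. Mollifying it away from $\widehat\Sigma$, we obtain a smooth extension of $\tau$ with gradient of norm less than one and with zero normal derivative on $\widehat\Sigma$. Its graph over the convex body bounded by $\widehat\Sigma$ is a spacelike hypersurface $\Omega$ with boundary $\Sigma_\tau$. The outward normal of $\Sigma_\tau$ in $\Omega$ is $\nu$, so $H_\Omega=k>0$.\qed

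\end{document}
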